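\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\JI}[2]{\mathcal J^{I(#1,#2)}}
\newcommand{\FSS}{\mathcal{FSS}}
\newcommand{\vp}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ave}{Ave}

\begin{document}

\title[Inclusions and intersections of closed subideals]{Inclusions and intersections of the closed subideals of $L(\ell_p,\ell_q)$ generated by formal identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

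\begin{abstract}
For all $1<p<q<\infty$ we determine the inclusions between the closed subideals $\JI rs$ of $L(\ell_p,\ell_q)$ generated by the formal identities $\ell_r\to\ell_s$, $r\le s$. For $p\le r<2<s\le q$ we then show that $\JI r2\cap\JI 2s=\JI rs$ if and only if $r=p$ or $s=q$.
\end{abstract}

\maketitle

\section{Introduction}

The compact operators form the only non trivial proper closed ideal of $L(\ell_p)$, $1\le p<\infty$. This is due to Calkin for $p=2$ and to Gohberg, Markus and Feldman in general (see \cite[Chapter 5]{Pi}). For $\ell_p\oplus\ell_q$, $1<p<q<\infty$, the study of closed ideals reduces to that of the closed subideals of $L(\ell_p,\ell_q)$ \cite[Theorem 5.3.2]{Pi}. After the work of Milman \cite{Mi} and of Sari, Schlumprecht, Tomczak-Jaegermann and Troitsky \cite{SSTT}, Schlumprecht \cite{Sch} proved that for $p<2<q$ the formal identities $\ell_p\to\ell_2$ and $\ell_2\to\ell_q$ generate incomparable subideals.

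Later work settled the number of closed subideals. Schlumprecht and Zs\'ak \cite{SZ} found a continuum of them. Freeman, Schlumprecht and Zs\'ak \cite{FSZ2} showed that there are $2^{\mathfrak c}$, as Johnson and Schechtman \cite{JS} had done for $L(L_p)$. These subideals are generated by operators built for the purpose. The results do not give the order among the subideals generated by formal identities, and the intersection of the two subideals of \cite{Sch} is left open in \cite[Section 2.3]{SZ}.

Here we determine that order completely, for all $1<p<q<\infty$. We also show that the intersection of Schlumprecht's two subideals is generated by the formal identity $\ell_p\to\ell_q$, while the analogous formula for $\ell_r\to\ell_2$ and $\ell_2\to\ell_s$ fails whenever $p<r<2<s<q$.

Section \ref{S:2} collects the earlier results. In Section \ref{S:3} we state the main results, Theorems \ref{T:A} and \ref{T:B}, and prove the first. The two directions of the second are proved in Sections \ref{S:4} and \ref{S:5}.

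We use the following notation. Scalars are real, and $p'$ is the conjugate of $p$. A {\em subideal} of $L(X,Y)$ is a subspace which is stable under composition with $L(X)$ and $L(Y)$. We write $\cK$ for the compact operators in $L(\ell_p,\ell_q)$. We write $\FSS$ for the {\em finitely strictly singular} ones, that is, those which are not uniformly bounded below on subspaces of arbitrarily large finite dimension.

For $r\le s$ let $I(r,s):\ell_r\to\ell_s$ be the formal identity, and put
$$\JI rs=\overline{\{A\,I(r,s)\,B: A\in L(\ell_s,\ell_q),\ B\in L(\ell_p,\ell_r)\}}.$$
This is a closed subideal. We also write $\cJ^{\ell_r}$ for $\JI rr$. By Pitt's theorem $\JI rs=\cK$ unless $[r,s]\subset[p,q]$. Taking adjoints maps $\JI rs$ onto the subideal $\JI{s'}{r'}$ of $L(\ell_{q'},\ell_{p'})$.

The symbol $\Ave$ denotes the average over $i=1,\dots,N$. The length $N$ always runs through the factorials, so a large $N$ is divisible by any number fixed beforehand. The letter $C$ denotes constants which depend only on the exponents.

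\section{Review of earlier results on the subideals $\JI rs$}\label{S:2}

For $1<p<2<q<\infty$ the papers \cite{Mi}, \cite{SSTT} and \cite{Sch} give the diagram
$$\cK\subsetneq\JI pq\subsetneq\left\{\begin{matrix}\JI p2\\ \JI 2q\end{matrix}\right\}\subsetneq\FSS\cap\cJ^{\ell_2}\subsetneq\left\{\begin{matrix}\FSS\\ \cJ^{\ell_2}\end{matrix}\right\},$$
in which subideals in the same column are incomparable. By \cite[Theorem B]{SZ} a continuum of closed subideals lies between $\JI pq$ and $\JI 2q$.

Milman \cite{Mi} proved that $\JI rs\subset\FSS$ if $r<s$. It is immediate that
\begin{equation}\label{E:triv}
\JI rs\subset\JI uv\ \text{ if }[u,v]\subset[r,s],\qquad \cJ^{\ell_p}=\cJ^{\ell_q}=L(\ell_p,\ell_q).
\end{equation}
In \cite[Section 4]{SSTT} it is shown that, if $p\le2\le q$, then $\cJ^{\ell_2}\not\subset\FSS$ and
\begin{equation}\label{E:SSTT}
\cJ^{\ell_2}\subset\cJ^{\ell_u}\quad\text{for all }u\in[p,q].
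\end{equation}
We will see that \eqref{E:triv} and \eqref{E:SSTT} account for all inclusions. For comparison, Cai, Huang and Zhou \cite{CHZ} showed that in $L(L_p)$ the closed ideals generated by the operators factoring through $L_r$, $p<r<2$, form a strictly decreasing chain.

To separate subideals we use the method of \cite{Sch}, developed further in \cite{SZ}, \cite{FSZ1} and \cite{FSZ2}. One takes a limit of functionals $S\mapsto\Ave\la Sx_i,y_i^*\ra$, where the $x_i$ are such that every operator into $\ell_u$ sends most of them to vectors of small sup-norm. Then one applies
\begin{equation}\label{E:flat}
\|y\|_v\le\|y\|_u^{u/v}\|y\|_\infty^{1-u/v}\qquad(u<v).
\end{equation}
This gives nothing for $u=v$, and that case will need further properties of the $x_i$.

Finally we recall three classical facts. First, an $\ell_p$-sum of a sequence of spaces $\ell_p^a(\ell_2^b)$ is isomorphic to $\ell_p$ \cite[page 73]{LT}. Secondly, Khintchine's inequality gives, for $V:X\to L_u$,
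\begin{equation}\label{E:Kh}
\Big\|\Big(\sum|Vx_i|^2\Big)^{1/2}\Big\|_u\le C\|V\|\max_{\pm}\Big\|\sum\pm x_i\Big\|.
\end{equation}
Thirdly, Rosenthal's inequality \cite{Ro} states that for $t\ge2$ and independent symmetric random variables $\zeta_b$,
\begin{equation}\label{E:Ro}
\Big\|\sum\zeta_b\Big\|_t\le C\Big(\sum\|\zeta_b\|_2^2\Big)^{1/2}+C\Big(\sum\|\zeta_b\|_t^t\Big)^{1/t}.
\end{equation}

\section{The order of the subideals $\JI rs$}\label{S:3}

Our main results are the following.

\begin{thm}\label{T:A}
Let $1<p<q<\infty$, $p\le r\le s\le q$ and $p\le u\le v\le q$. Then $\JI rs\subset\JI uv$ if and only if
\begin{enumerate}
\item[(a)] $[u,v]\subset[r,s]$, or
\item[(b)] $u=v$, and one of the numbers $u$ and $2$ belongs to $[r,s]\cup\{p,q\}$.
\end{enumerate}
Moreover, $\JI rs$ is not contained in the closed linear span of all the $\JI uv$ for which both conditions fail.
\end{thm}

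\begin{thm}\label{T:B}
Let $1<p\le r<u\le2\le s<v\le q<\infty$. Then
$$\JI rs\cap\JI uv=\JI rv\quad\text{if and only if}\quad r=p\ \text{ or }\ v=q.$$
\end{thm}

By Theorem \ref{T:A}, $\JI pt$ and $\JI tq$ are incomparable whenever $1<p<t<q<\infty$. The case $t=2$ is the main theorem of \cite{Sch}. If $p,q\ne2$, the subideals $\cJ^{\ell_r}$, $r\in(p,q)\setminus\{2\}$, are pairwise incomparable as well.

Suppose that $p<2<q$. Then $\JI rs\subset\FSS\cap\cJ^{\ell_2}$ exactly when $r\le2\le s$ and $r<s$, so Theorem \ref{T:B} covers all incomparable pairs of such subideals. For $p<r<2<s<q$ the middle of the diagram in Section \ref{S:2} becomes
\begin{align*}
\JI pq=\JI p2\cap\JI 2q&\subsetneq\left\{\begin{matrix}\JI p2\\ \JI 2q\end{matrix}\right\}\subsetneq\overline{\JI p2+\JI 2q}\subsetneq\JI rs\\
&\subsetneq\JI r2\cap\JI 2s\subsetneq\left\{\begin{matrix}\JI r2\\ \JI 2s\end{matrix}\right\}\subsetneq\FSS\cap\cJ^{\ell_2}.
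\end{align*}

We deduce Theorem \ref{T:A} from the next proposition, which is proved afterwards.

\begin{prop}\label{P:sys}
Let $1<p\le r<\infty$. For each $n\in\N$ and all large $N$ there are a space $X$ of the form $\ell_p^a(\ell_2^b)$ and unit vectors $x_i\in X$, $x_i^*\in X^*$, $i\le N$, with $\la x_i^*,x_i\ra=1$ and
\begin{equation}\label{E:upper}
\Big\|\sum c_ix_i^*\Big\|\le C\|c\|_{r'}\qquad(c\in\R^N),
\end{equation}
so that the following hold, where $V$ ranges over the contractions $X\to\ell_u$.
\begin{enumerate}
\item[(i)] If $p\le u<r$, then $\lim_n\limsup_N\sup_V\Ave\|Vx_i\|_\infty=0$.
\item[(ii)] If $p\ne2$, $r>2$ and $u\in(p,r)\cup\{2\}$, then
$$\lim_n\limsup_N\sup_V\Ave\|Vx_i\|_u=0.$$
\item[(iii)] If $p<u<r\le2$, there are $\vp_n\to0$ and $K_n$, independent of $N$, such that for all $V$ and all $g_1,\dots,g_N$ in the unit ball of $\ell_{u'}$,
$$\Ave|\la Vx_i,g_i\ra|\le\vp_n+K_n\big\|(\Ave g_i^2)^{1/2}\big\|_{u'}.$$
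\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:A}]
The conditions are sufficient by \eqref{E:triv} and \eqref{E:SSTT}. For the rest we construct $T\in\JI rs$ and a functional $\Phi$, with $\Phi(T)\ge1$, which vanishes on every $\JI uv$ for which (a) and (b) fail.

Let $\lambda=(m,n,N)$, with $N$ large depending on $m$ and $n$. Proposition \ref{P:sys}, with exponents $(p,r)$ and index $m$, gives $x_i\in X_\lambda$ and $x_i^*\in X_\lambda^*$. With exponents $(q',s')$ and index $n$ it gives $y_i^*\in Y_\lambda^*$ and $y_i\in Y_\lambda$, where $\|\sum c_iy_i\|\le C\|c\|_s$. For signs $\theta_i$ put
$$T_\lambda=\sum_i\theta_i\,x_i^*\otimes y_i,\qquad \Phi_\lambda(S)=\Ave\theta_i\la Sx_i,y_i^*\ra.$$
The mean of $\Phi_\lambda(T_\lambda)$ over all signs is $1$. Fix signs for which it is at least $1$.

Identify $\ell_p$ with $(\oplus X_\lambda)_p$ and $\ell_q$ with $(\oplus Y_\lambda)_q$. Each $T_\lambda$ factors through the formal identity $\ell_r^N\to\ell_s^N$ with uniformly bounded factors. Since $p\le r$ and $s\le q$, the diagonal operator $T=\oplus T_\lambda$ factors through $I(r,s)$.

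Let $\Phi$ be an iterated $w^*$-limit of the $\Phi_\lambda$ along free ultrafilters. The limit in $N$ is taken first. If $s<2$ we next let $n\to\infty$ and then $m\to\infty$. Otherwise we use the opposite order. Clearly $\Phi(T)\ge1$.

Assume that (a) and (b) fail, and let $S=A\,I(u,v)B$ with $\|A\|,\|B\|\le1$. Then $u<r$ or $v>s$. We treat $u<r$. The other case is dual, and there the order of the last two limits matters only if $r>2$.

We have $|\Phi_\lambda(S)|\le\Ave\|Bx_i\|_v$. So if $u<v$, then $\Phi(S)=0$ by (i), \eqref{E:flat} and Jensen's inequality.

If $u=v$, then $p<u<r$, $p\ne2$, $q\ne2$, and either $r>2$ or $s<2$. For $r>2$ we get $\Phi(S)=0$ from (ii). For $s<2$ put $g_i=A^*y_i^*$. As $u'>2$, there is a unit vector $h\ge0$ in the dual of $\ell_{u'/2}$ with
$$\big\|(\Ave g_i^2)^{1/2}\big\|_{u'}^2=\Ave\|h^{1/2}A^*y_i^*\|_2^2.$$
The map $y^*\mapsto h^{1/2}A^*y^*$ is a contraction into $\ell_2$. Since $q'\ne2$ and $s'>2$, (ii) shows that the right side tends to $0$ as $N\to\infty$ and then $n\to\infty$. Now (iii) gives $|\Phi(S)|\le\lim_m\vp_m=0$.
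\end{proof}

For $r\le2$ the vectors of Proposition \ref{P:sys} are obtained by placing a copy of one finite system at each right vertex of a bipartite graph, as in Tanner's construction of codes. We use the standard fact that small subsets of a random graph span few edges. See \cite{HLW} for both ideas.

\begin{lem}\label{L:graph}
Let $d,D\in\N$. There is $K$ such that for all large $N$ there is a simple bipartite graph, with $N$ left vertices of degree $d$ and $M=Nd/D$ right vertices of degree $D$, which has the following property.

Let $i(j,1),\dots,i(j,D)$ be the neighbours of the right vertex $j$. Let $E$ be a normed space, let $|\cdot|$ be a seminorm on $E^D$, and let $\kappa_a$ be its supremum on the unit ball of $\ell_a^D(E)$. Then for $1\le a\le b<\infty$, $1\le t<\infty$ and $c\in E^N$,
$$\Big(\sum_{j=1}^M\big|(c_{i(j,l)})_{l=1}^D\big|^b\Big)^{1/b}\le4(\kappa_1d^{1/b}+\kappa_a)\|c\|_a+K\kappa_1N^{1/b-1/t}\|c\|_t.$$
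\end{lem}

\begin{proof}
We first form a multigraph with the given degrees and $N_0=N/d$ left vertices, by matching left and right half-edges uniformly at random. The probability that some set of $k$ vertices spans at least $2k$ edges is at most
$$\binom{(d+1)N_0}{k}\binom{kd}{2k}\Big(\frac{kD}{N_0d}\Big)^{2k}\le\Big(\frac{e^3(d+1)D^2k}{4N_0}\Big)^k.$$
This is at most $3^{-k}$ for $k\le\eta_0N_0$, where $\eta_0=\eta_0(d,D)\in(0,1)$. So we can fix a multigraph in which every subgraph with at most $\eta_0N_0$ vertices has a vertex of degree at most $4$. Deleting such vertices one at a time, we can assign each edge of such a subgraph to one of its endpoints, so that no vertex receives more than $4$ edges.

Replace each vertex $x$ by the vertices $(x,g)$, $g\in\mathbb Z/d\mathbb Z$. If the $l$-th edge at the left vertex $i$ ends at $j$, join $(i,g)$ to $(j,g+l)$. This covering graph is simple, and assignments of edges lift to it. Hence, with $\eta=\eta_0/(d(d+1))$, the edges leaving any set of at most $\eta N$ left vertices admit an assignment as above.

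Apply this to $R=\{i:\|c_i\|>(\eta N)^{-1/t}\|c\|_t\}$, and split the edges into three classes. The edges assigned to right vertices contribute at most $4\kappa_1d^{1/b}\|c\|_b\le4\kappa_1d^{1/b}\|c\|_a$ to the left side of the inequality. Those assigned to left vertices contribute at most $\kappa_a(4\sum\|c_i\|^a)^{1/a}$, since $a\le b$. Those which do not meet $R$ contribute at most $M^{1/b}D\kappa_1(\eta N)^{-1/t}\|c\|_t$. Thus $K=dD/\eta$ works.
\end{proof}

Given such a graph, and functions $\xi=(\xi_1,\dots,\xi_D)$ on a finite probability space $\Omega$, let $\xi^{[i]}$ be the $M$-tuple whose $j$-th entry is $\xi_l$ if $i=i(j,l)$, and $0$ if $j$ is not adjacent to $i$.

\begin{lem}\label{L:pair}
Let $1<p<u<2$. Assume that the $\xi_l$ span a space of dimension $h$, that $\|\xi_l\|_2\le1$, and that $\|\sum c_l\xi_l\|_2\le\beta\|c\|_2$ for all $c$. Put $X=\ell_p^M(L_p(\Omega))$, $x_i=d^{-1/p}\xi^{[i]}$, and, for a suitable $C$,
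$$\vp=C\big(h^{1/2}d^{1/p'}D^{-1/u}+\beta d^{1/u-1/p}\big).$$
There is $K'$, independent of $N$, such that for all contractions $V:X\to\ell_u$ and all $g_i$ in the unit ball of $\ell_{u'}$,
$$\Ave|\la Vx_i,g_i\ra|\le\vp+K'\big\|(\Ave g_i^2)^{1/2}\big\|_{u'}.$$
Moreover, $\limsup_N\sup_V\Ave\|Vx_i\|_\infty\le\vp$.
\end{lem}

\begin{proof}
Let $V_j$ be the restriction of $V$ to the $j$-th copy of $L_p(\Omega)$, and let $G\subset L_2(\Omega)$ be the span of the $\xi_l$. Let $v_{j,\nu}\in G$ represent the functional $z\mapsto(V_jz)(\nu)$ on $G$. By \eqref{E:Kh}, applied to an orthonormal basis of $G$, we have $(\sum_\nu\|v_{j,\nu}\|_2^u)^{1/u}\le Ch^{1/2}$. After changing the signs of the $g_i$ we obtain
\begin{align*}
\sum_i|\la Vx_i,g_i\ra|&=d^{-1/p}\sum_{j,\nu}\Big\la v_{j,\nu},\sum_lg_{i(j,l)}(\nu)\xi_l\Big\ra\\
&\le Cd^{-1/p}M^{1/u}h^{1/2}\Big(\sum_\nu\sum_j\Big\|\sum_lg_{i(j,l)}(\nu)\xi_l\Big\|_2^{u'}\Big)^{1/u'}.
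\end{align*}
For each $\nu$ apply Lemma \ref{L:graph} with $a=b=u'$ and $t=2$. By Minkowski's inequality the last factor is at most
$$N^{1/u'}\Big(4d^{1/u'}+4\beta D^{1/u-1/2}+K\big\|(\Ave g_i^2)^{1/2}\big\|_{u'}\Big).$$
As $M=Nd/D$ and $h\le D$, the first claim follows.

Let $\delta>0$. If $\|Vx_i\|_\infty>\delta$, let $g_i=e_\nu$ for a coordinate $\nu$ at which this norm is attained. Otherwise let $g_i=0$. Since $\|\sum_{i\in R}\pm x_i\|\le D|R|^{1/p}$ for every set $R$, each $\nu$ is used at most $\Delta=(D/\delta)^{p'}$ times. Hence $\|(\Ave g_i^2)^{1/2}\|_{u'}\le(\Delta/N)^{1/2-1/u'}\to0$, and the upper limit in question is at most $\vp+\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sys}]
{\em Case 1: $r=p$.} Take the unit vector basis of $\ell_p^N$. Only (ii), with $u=2<p$, has to be checked. It holds because $\sum\|Ve_i\|_2^2=\E\|V\sum\pm e_i\|_2^2\le N^{2/p}$.

{\em Case 2: $p<r\le2$.} Put $D=n+2$ and $d=\lceil D^{p'(1/r-1/2)}\log D\rceil$. Let the $\xi_l$ be independent Rademacher variables, and put $x_i=d^{-1/p}\xi^{[i]}$ and $x_i^*=d^{-1/p'}\xi^{[i]}$. For the seminorm $\|\sum c_l\xi_l\|_{p'}$ we have $\kappa_{r'}\le CD^{1/r-1/2}\le Cd^{1/p'}$. So Lemma \ref{L:graph}, with $a=t=r'$ and $b=p'$, gives \eqref{E:upper} for large $N$.

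For $p<u<r$ the number $\vp$ of Lemma \ref{L:pair}, with $h=D$ and $\beta=1$, tends to $0$ as $n\to\infty$. This proves (iii), and (i) for $u>p$. It also proves (i) for $u=p$, since a contraction into $\ell_p$ is a contraction into every $\ell_u$ with $u>p$.

{\em Case 3: $r>\max(p,2)$.} It suffices to construct one system for each $n$, since $\ell_p$-sums of copies of it then give all large lengths. We combine the sparse sign vectors used in \cite{JMST} with random frames, as in \cite{BDGJN} and \cite{FSZ1}.

Let $Z\subset\ell_p^{n^2}$ consist of the vectors $z=n^{-1/p}\sum_{a=1}^n\pm e_{a,b_a}$, where $1\le b_a\le n$, and let $z^*$ be the norming functional of $z$. We claim that, if $p\ne2$ and $u>p$, then
\begin{equation}\label{E:Z}
\frac1{|Z|}\sum_{z\in Z}\|Wz\|\to0\quad\text{as }n\to\infty,
\end{equation}
uniformly over contractions $W:\ell_p^{n^2}\to L_u$. For $p<2$ the average is at most $Cn^{1/\min(u,2)-1/p}$, by the type of $L_u$. For $p>2$ we apply \eqref{E:Ro} pointwise, integrate, and use \eqref{E:Kh}. This gives the bound
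$$Cn^{-1/p}\Big(n^{-1/2}\Big\|\Big(\sum_{a,b}|We_{a,b}|^2\Big)^{1/2}\Big\|_u+n^{1/u}\Big)\le C(n^{1/p-1/2}+n^{1/u-1/p}).$$

Let $t=t_n\in(\max(p,2),r)$ increase to $r$. Let $m\ge n$ be large, and put $M=\lceil m^{t/2}\rceil$. There are unit vectors $\xi_{z,i}\in\ell_2^m$, $z\in Z$, $i\le M$, whose mutual inner products have modulus at most $m^{-1/4}$, and such that
\begin{equation}\label{E:frame}
\sum_{i\le M}|\la\xi_{z,i},h\ra|^t\le C\|h\|_2^t\qquad(z\in Z,\ h\in\ell_2^m),
\end{equation}
where $C$ depends only on $r$. Indeed, normalized independent Gaussian vectors have these properties with probability tending to $1$ as $m\to\infty$. This follows from Gaussian concentration and from Chevet's inequality \cite[Chapter 3]{LeT}, which bounds the expected norm of a Gaussian matrix $\ell_2^m\to\ell_t^M$ by $C(m^{1/2}+M^{1/t})$.

Put $X=\ell_p^{n^2}(\ell_2^m)$, $x_{z,i}=z\otimes\xi_{z,i}$ and $x^*_{z,i}=z^*\otimes\xi_{z,i}$. Let $x=(h_k)_{k\le n^2}$ be a unit vector of $X$, and let $c_{z,i}=\la x^*_{z,i},x\ra$. By \eqref{E:frame}, $\sum|c_{z,i}|^t\le L:=C|Z|$. Put $\delta=L^{-1/(r-t)}$ and $F=\{(z,i):|c_{z,i}|>\delta\}$. The terms outside $F$ contribute at most $1$ to $\sum|c_{z,i}|^r$. If $m$ is large enough, then $|F|\le L\delta^{-t}\le m^{1/4}$, so the Gram matrix of $(\xi_{z,i})_{(z,i)\in F}$ has norm at most $2$. Since $r\ge\max(p,2)$, the inequalities of H\"older and Minkowski give
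$$\Big(\sum_F|c_{z,i}|^r\Big)^{1/r}\le\Big(\sum_k\Big(\sum_F|\la h_k,\xi_{z,i}\ra|^r\Big)^{p/r}\Big)^{1/p}\le\sqrt2.$$
This proves \eqref{E:upper}.

Let $V:X\to\ell_u$ be a contraction, where $p\le u<t$. Define $w_{z,\nu}\in\ell_2^m$ by $\la w_{z,\nu},h\ra=V(z\otimes h)(\nu)$, so that $\|w_{z,\nu}\|\le1$. For a random sign vector $\theta\in\{\pm1\}^m$, the map $Wz=V(z\otimes m^{-1/2}\theta)$ is a contraction into an $L_u$-space. By Khintchine's inequality, $\sum_\nu\|w_{z,\nu}\|^u\le Cm^{u/2}\|Wz\|^u$. Therefore \eqref{E:frame} and H\"older's inequality yield
\begin{align*}
\frac1M\sum_i\|Vx_{z,i}\|_\infty^t&\le\frac CM\sum_\nu\|w_{z,\nu}\|^t\le Cm^{(u-t)/2},\\
\frac1M\sum_i\|Vx_{z,i}\|_u^u&\le Cm^{-u/2}\sum_\nu\|w_{z,\nu}\|^u\le C\|Wz\|^u.
\end{align*}
The first line gives (i). The second, together with \eqref{E:Z}, gives (ii) for $p<u<r$. Then (ii) for $u=2$ follows, because the spaces $\ell_2^k$ embed uniformly into every $\ell_u$.
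\end{proof}

\section{The intersection when $r=p$ or $v=q$}\label{S:4}

By duality and \eqref{E:triv}, the ``if'' part of Theorem \ref{T:B} reduces to the inclusion
\begin{equation}\label{E:goal}
\JI r2\cap\JI 2q\subset\JI rq\qquad(p\le r<2<q).
\end{equation}
We begin with two lemmas on matrices. Throughout this section $q>2$.

\begin{lem}\label{L:entry}
Let $S:\ell_2\to\ell_q$ be a contraction and $0<\delta<1$. There is $R\in L(\ell_2)$ with $\|R\|_{L(\ell_2,\ell_q)}\le1$ and $\sup_{i,j}|R_{ij}-S_{ij}|\le4\delta$.
\end{lem}

\begin{proof}
Put $\eta=\delta^{q+1}/2$, $h=\delta^{-1}\log(1/\eta)$ and $L=e^{h/2}/\delta$. The matrices with $\|R\|_{L(\ell_2)}\le L$ and $\|R\|_{L(\ell_2,\ell_q)}\le1$ form a convex set which is compact under entrywise convergence. By the minimax theorem it suffices, given a finitely supported probability $(\mu_{ij})$, to find $R$ in this set with $\sum\mu_{ij}|R_{ij}-S_{ij}|\le4\delta$.

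Put $a_i=\sum_j\mu_{ij}$ and $b_j=\sum_i\mu_{ij}$. The set $G=\{(i,j):|S_{ij}|>\delta\}$ has at most $\delta^{-q}$ points in each row and column. So its points with $\mu_{ij}\le\eta\max(a_i,b_j)$ have total mass at most $\delta$. At its other points $|\log a_i-\log b_j|\le\delta h$.

Cut $\R$ into consecutive intervals of length $h$, with a uniformly random offset. Let $I_k$ and $J_k$ be the finite sets of those $i$ and $j$ for which $\log a_i$, respectively $\log b_j$, lies in the $k$-th interval. For some offset the set $G\setminus\bigcup_kI_k\times J_k$ has mass at most $2\delta$.

Let $S_k$ be the $I_k\times J_k$ submatrix of $S$, and let $Q_k$ be the spectral projection of $S_k^*S_k$ for $(L^2,\infty)$. Since the rows of $S$ have Euclidean norm at most $1$, the rank of $Q_k$ is at most $|I_k|/L^2$. The block diagonal matrix $R=\oplus_kS_k(1-Q_k)$ satisfies both norm bounds. On $I_k\times J_k$ we have $|R_{ij}-S_{ij}|\le\|Q_ke_j\|_2$, and
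$$\sum_k\sum_{j\in J_k}b_j\|Q_ke_j\|_2^2\le\frac{e^h}{L^2}\sum_k\sum_{i\in I_k}a_i=\delta^2.$$
So the blocks contribute at most $\delta$ to $\sum\mu_{ij}|R_{ij}-S_{ij}|$. The remaining entries contribute at most $3\delta$.
\end{proof}

\begin{lem}\label{L:rows}
For $A\in L(\ell_q)$ and $\vp>0$ one can replace entries of $A$ by $0$ so that each column changes by at most $\vp$ in $\ell_q$, and the number of non zero entries in a row is bounded.
\end{lem}

\begin{proof}
Let $\|A\|\le1$ and $b=q/2$. Averaging over signs shows that $G=(A_{ij}^2)$ is a contraction on $\ell_b$. We use Gagliardo's converse of the Schur test \cite{Ga}. The map $\Lambda(x)=(G^*(Gx)^{b-1})^{1/(b-1)}$ is monotone on the positive cone of $\ell_b$ and does not increase norms. Start from a strictly positive $x^{(0)}\in\ell_b$. The iterates $x^{(n+1)}=x^{(0)}+\frac12\Lambda(x^{(n)})$ increase to some $x\in\ell_b$ with $\Lambda(x)\le2x$.

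Put $y=Gx$, and keep the entries with $A_{ij}^2x_j>\delta y_i$. There are at most $1/\delta$ of them in each row. The other entries of the $j$-th column satisfy
$$\sum|A_{ij}|^q\le\sum_iA_{ij}^2(\delta y_i/x_j)^{b-1}\le(2\delta)^{b-1},$$
which is at most $\vp^q$ for small $\delta$.
\end{proof}

We now pass to ultrapowers. Let $\mathcal U$ be an ultrafilter on the set of non empty finite subsets of $L(\ell_p,\ell_q)$ which refines the order filter. A hat denotes the ultrapower of a space or of an operator. Recall that $\hat\ell_q$ is an abstract $L_q$-space.

Let $\Gamma$ be the set theoretic ultrapower of $\N$. The unit vectors $e_\gamma$, $\gamma\in\Gamma$, span a copy of $\ell_t(\Gamma)$ in $\hat\ell_t$. We denote the canonical projection onto this copy by $P$, for every $t$. If $Px=0$, then the sup-norms of a representative of $x$ tend to $0$ along $\mathcal U$. So \eqref{E:flat} gives
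\begin{equation}\label{E:P}
\hat I(a,b)x=Px\in\ell_a(\Gamma)\subset\ell_b(\Gamma)\qquad(a<b).
\end{equation}
For $S:\ell_a\to\ell_b$ let $S^\circ:\ell_a(\Gamma)\to\ell_b(\Gamma)$ be the restriction of $P\hat S$. Its entries are limits of entries of $S$.

Let $\cM$ be the smallest linear subspace of $L(\hat\ell_p,\hat\ell_q)$ which contains $\hat S$ for all $S\in\JI rq$ and is closed under weak operator limits of bounded sequences. The next lemma uses the argument of Rainwater's theorem.

\begin{lem}\label{L:M}
If $T\in L(\ell_p,\ell_q)$ and $\hat T\in\cM$, then $T\in\JI rq$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the $w^*$-closure of the set of functionals $S\mapsto\la Sx,y^*\ra$ with $\|x\|,\|y^*\|\le1$. Then $L(\ell_p,\ell_q)\subset C(\Sigma)$ isometrically. By the choice of $\mathcal U$, each $\omega\in\Sigma$ has the form $\omega(S)=\la\hat Sx_\omega,y_\omega^*\ra$, with $x_\omega$ and $y_\omega^*$ in the unit balls of $\hat\ell_p$ and $\hat\ell_{q'}$.

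Let $\mu$ be a signed Radon measure on $\Sigma$ which annihilates $\JI rq$. Consider the operators $F$ for which $\omega\mapsto\la Fx_\omega,y^*_\omega\ra$ is Borel and has $\mu$-integral $0$. By dominated convergence they include all of $\cM$. Hence $\mu$ annihilates $T$, and the Hahn--Banach theorem gives the claim.
\end{proof}

\begin{lem}\label{L:PS}
If $S\in\JI r2$ and $A\in L(\ell_q)$, then $\hat AP\hat S\in\cM$.
\end{lem}

\begin{proof}
We may assume that $S=S_1I(r,2)B$. By \eqref{E:P}, $P\hat S=S_1^\circ P\hat B$. Put
$$\mathcal N=\{F\in L(\ell_2(\Gamma),\ell_q(\Gamma)):\hat AFP\hat B\in\cM\}.$$
This space is closed under weak operator limits of bounded sequences, and we have to show that $S_1^\circ\in\mathcal N$. By Lemma \ref{L:entry} it is enough to show that $R^\circ\in\mathcal N$ for all $R\in L(\ell_2)$.

Call a matrix {\em sparse} if its entries are bounded and it has boundedly many non zero entries in each row and column (cf. \cite{Ma}). Sparse matrices act on every $\ell_t$ and form an algebra. For sparse $R$ the operator $\hat R$ leaves $\ell_t(\Gamma)$ invariant. Thus $R\mapsto R^\circ$ is multiplicative on this algebra, and $\hat AR^\circ P\hat B$ is the ultrapower of $AR\,I(r,q)B$. So $R^\circ\in\mathcal N$ for sparse $R$.

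For the general case we argue as in Kaplansky's density theorem. First let $R\in L(\ell_2)$ be symmetric. Deleting its entries of modulus at most $1/k$ gives a sparse symmetric matrix $R_k$, and $R_k^\circ e_\gamma\to R^\circ e_\gamma$ in $\ell_2(\Gamma)$ for every $\gamma$. Convergence of self-adjoint operators on a common core implies that $f(R_k^\circ)\to f(R^\circ)$ strongly for all bounded continuous $f$ \cite[Theorems VIII.25(a) and VIII.20(b)]{RS}. Take $f$ with $f(t)=t$ for $|t|\le\|R\|$. Each $f(R_k^\circ)$ is a norm limit of polynomials in $R_k^\circ$, and so it lies in $\mathcal N$. Hence $R^\circ\in\mathcal N$.

For arbitrary $R$, carry out this approximation for $\left(\begin{smallmatrix}0&R\\R^*&0\end{smallmatrix}\right)$ and take upper right corners.
\end{proof}

By a {\em family} we mean a non empty set $\cD$ of disjointly supported unit vectors of $\ell_q$. The elements of $\hat\ell_q$ with representatives in $\cD$ form a set $\hat\cD$ of disjoint unit vectors. Let $B_\cD$ be the projection onto the band generated by $\hat\cD$. Let
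$$E_\cD y=\sum_{d\in\hat\cD}\la d^*,y\ra d,$$
where $d^*$ is the norming functional of $d$. This is a contractive projection onto the closed span of $\hat\cD$. If $\cD=\{d_j\}$, then $E_\cD=\hat AP\hat A_1$, where $Ax=\sum x(j)d_j$ and $A_1y=\sum\la d_j^*,y\ra e_j$. Lemma \ref{L:PS} and the minimality of $\cM$ therefore give
\begin{equation}\label{E:ED}
E_\cD\hat S\in\cM\ \text{ for }S\in\JI r2,\qquad\text{and}\qquad E_\cD\cM\subset\cM.
\end{equation}

\begin{lem}\label{L:band}
Given families $\cD,\cV_1,\cV_2,\dots$, there are families $\cD_n$ such that $E_{\cD_n}y\to B_\cD y$ for all $y$ in the closed span of $\bigcup_l\hat\cV_l$.
\end{lem}

\begin{proof}
Write $v_{d,n}=(v\wedge n|d|)\vee(-n|d|)$. Fix $n$ and $d\in\cD$. By disjointness, at most $n^{2q+1}$ vectors $v\in\cV_1\cup\dots\cup\cV_n$ satisfy $\|v_{d,n}\|>1/n$. Split the support of $d$ into at most $k_n$ sets $Q$, with $k_n$ independent of $d$, on each of which the ratios $v_{d,n}/d$ for these $v$ oscillate by at most $1/n$. Discard the sets with $\|d1_Q\|<1/(n^2k_n)$. Let $\cD_n$ consist of the remaining vectors $d1_Q$, normalized, for all $d\in\cD$.

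For all $d\in\cD$ and $v\in\cV_1\cup\dots\cup\cV_n$, the vector $v_{d,n}$ is within $2/n$ of the span of at most $k_n$ members of $\cD_n$. Also, each member of $\cD_n$ is dominated in modulus by $n^2k_n|d|$ for some $d\in\cD$. Both statements pass to the ultrapower. The second gives $E_{\cD_n}=E_{\cD_n}B_\cD$.

For $d\in\hat\cD$ and $v\in\hat\cV_l$, the vectors $v_{d,n}$ converge to the component $v_d$ of $v$ in the band of $d$. So the first statement gives $E_{\cD_n}v_d\to v_d$. Since $B_\cD v=\sum_dv_d$ and the $E_{\cD_n}$ are contractions, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}, sufficiency]
We prove \eqref{E:goal}. Call $F\in L(\hat\ell_p,\hat\ell_q)$ {\em admissible} if $E_\cD F\in\cM$ for all families $\cD$, and the range of $F$ lies in the closed span of $\bigcup_l\hat\cV_l$ for some sequence of families $\cV_l$. The admissible operators form a linear space.

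If $F$ is admissible and $\cD$ is a family, then $B_\cD F=\lim E_{\cD_n}F$ strongly, by Lemma \ref{L:band}. So $B_\cD F\in\cM$. Its range lies in the closed span of $\bigcup_n\hat\cD_n$, and thus by \eqref{E:ED} it is again admissible.

Let $T\in\JI r2\cap\JI 2q$, and write $T=\lim A_nI(2,q)B_n$. By \eqref{E:P} the range of $\hat T$ lies in the closed span of the vectors $\hat A_ne_\gamma$. A matrix with at most $k$ non zero entries in each row is a sum of $k$ matrices with disjointly supported columns. So by Lemma \ref{L:rows} there are families $\cV_l$ such that the closed span of $\bigcup_l\hat\cV_l$ contains the range of $\hat T$. In view of \eqref{E:ED}, $\hat T$ is admissible.

Put $F_n=(1-B_{\cV_n})\cdots(1-B_{\cV_1})\hat T$. By induction $F_n$ is admissible and $\hat T-F_n\in\cM$. Band projections commute, so $F_n\to0$ strongly. Hence $\hat T\in\cM$, and $T\in\JI rq$ by Lemma \ref{L:M}.
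\end{proof}

\section{The intersection when $r>p$ and $v<q$}\label{S:5}

We will transfer a version of Davie's counterexample to the approximation problem \cite{Da} into $L(\ell_p,\ell_q)$. The next proposition provides the transfer.

\begin{prop}\label{P:tr}
Let $1<p<r<u\le2$ and $\vp>0$. Let $(\Omega_0,\mu)$ be a finite probability space with rational weights. Let $f_1,\dots,f_k$ be orthogonal $\{0,\pm1\}$-valued functions whose supports $S_a$ satisfy $0<\mu(S_a)<1$. For all large $N$ there are a finite dimensional $\ell_p$-space $X$ and isometries $J_i:L_p(\Omega_0)\to X$ and $J_i^\#:L_{p'}(\Omega_0)\to X^*$, $i\le N$, with $\la J_i^\#w,J_ix\ra=\la w,x\ra$, such that
\begin{enumerate}
\item[(a)] $\|\sum J_i^\#w_i\|\le C(\sum\|w_i\|_{p'}^{u'})^{1/u'}$ for all $w_1,\dots,w_N$;
\item[(b)] $\|\sum c_iJ_i^\#w\|\le C\|c\|_{r'}\|w\|_{p'}$ if $w$ is orthogonal to $f_1,\dots,f_k$;
\item[(c)] $\Ave\|VJ_if_a\|_\infty\le\vp\|V\|$ for all $V:X\to\ell_r$ and $a\le k$.
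\end{enumerate}
\end{prop}

\begin{proof}
Choose $L\in\N$ so that all $L_a=L\mu(S_a)$ are integers. On a finite probability space $\Omega_1$ take an orthonormal system of $\pm1$-valued functions $\chi_b$, $\chi_{a,b}$ $(a\le k,\ b\le L)$ with $\chi_1=1$. The $H=kL$ functions
$$f_a\otimes\chi_b\quad(b\le L_a),\qquad 1_{\Omega_0\setminus S_a}\otimes\chi_{a,b'}\quad(b'\le L-L_a)$$
are orthogonal. Let $G$ be their span. Choosing $a$, and then $b$, $b'$ and a sign, uniformly at random, we get a $\pm1$-valued random function
$$g=f_a\otimes\chi_b\pm1_{\Omega_0\setminus S_a}\otimes\chi_{a,b'}.$$
Its covariance operator is $1/H$ times the orthogonal projection onto $G$.

Let $g_1,\dots,g_m$ be independent copies of $g$. Let $j$ be uniform in $\{1,\dots,m\}$ and independent of them, and put
$$Rx=g_1\otimes\dots\otimes g_{j-1}\otimes(x\otimes1)\otimes g_{j+1}\otimes\dots\otimes g_m.$$
The random map $R$ preserves all $L_t$-norms, and $Rf_a\in G^{\otimes m}$. Let $w$ be as in (b). Then $w\otimes1\perp G$, so different values of $j$ place $Rw$ in orthogonal subspaces. Hence the covariance operator of $Rw$ has norm $\|w\|_2^2/(mH^{m-1})$. List the values of $R$ with repetitions as $R_1,\dots,R_{D_0}$, so that they are equally likely. Then
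\begin{equation}\label{E:lam}
\Big\|\sum_{l\le D_0}c_lR_lw\Big\|_2\le\lambda^{1/2}\|c\|_2\|w\|_2,\qquad\lambda=\frac{D_0}{mH^{m-1}}.
\end{equation}

Let $\Omega$ be the product of $D_1$ copies of $\{\pm1\}\times(\Omega_0\times\Omega_1)^m$. On each factor take the maps $R_l$, multiplied by the sign coordinate of that factor. This gives $D=D_0D_1$ maps $U_1,\dots,U_D$ into the functions on $\Omega$, which preserve all $L_t$-norms. The functions $U_lf_a$ span a space of dimension $h\le D_1H^m$, and $\|\sum c_lU_lf_a\|_2\le D_0^{1/2}\|c\|_2$. From \eqref{E:Ro} and \eqref{E:lam} we get, for arbitrary $w_l$ and for $w$ as in (b),
\begin{align*}
\Big\|\sum U_lw_l\Big\|_{p'}&\le CD_0^{1/2}D^{1/u-1/2}\Big(\sum\|w_l\|_{p'}^{u'}\Big)^{1/u'},\\
\Big\|\sum c_lU_lw\Big\|_{p'}&\le C\big(\lambda^{1/2}D^{1/r-1/2}+D_0\big)\|c\|_{r'}\|w\|_{p'}.
\end{align*}
Put $d=\lceil(\lambda^{1/2}D^{1/r-1/2})^{p'}\rceil$. Since $r<u\le2$, both constants are at most $Cd^{1/p'}$ when $D_1$ is large. Using the graph of Lemma \ref{L:graph}, define
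$$J_ix=d^{-1/p}(U_1x,\dots,U_Dx)^{[i]},\qquad J_i^\#w=d^{-1/p'}(U_1w,\dots,U_Dw)^{[i]}.$$
These are isometries with the required pairing. For large $N$, Lemma \ref{L:graph} with $b=p'$ gives (a) if we take $a=t=u'$, and (b) if we take $a=t=r'$.

Finally apply Lemma \ref{L:pair}, with $r$ in place of $u$, to $\xi_l=U_lf_a$. For large $D_1$ its bound is at most
$$C\big((h\lambda/D)^{1/2}+D_0^{1/2}d^{1/r-1/p}\big)\le C\big((H/m)^{1/2}+D_0^{1/2}d^{1/r-1/p}\big).$$
Taking first $m$, then $D_1$, and then $N$ large, we obtain (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}, necessity]
Assume that $p<r$ and $v<q$.

{\em Step 1: Davie's kernel.} Let $G_k=\{\pm1\}^k$ and $a_k=(2^k-(-1)^k)/3$ for $k\ge0$, so that $a_0=0$ and $a_k+a_{k+1}=2^k$. Split the characters of $G_k$ at random into two lists $(\sigma_{k,j})_{j\le a_k}$ and $(\tau_{k+1,j})_{j\le a_{k+1}}$, and multiply the $\sigma_{k,j}$ by random signs. For $k\ge1$ consider the matrices
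\begin{equation}\label{E:mat}
\frac1{a_{k+1}}\sum_j\tau_{k+1,j}\otimes\tau_{k+1,j}-\frac1{a_k}\sum_j\sigma_{k,j}\otimes\sigma_{k,j},\qquad\frac1{a_k}\sum_j\tau_{k,j}\otimes\sigma_{k,j},
\end{equation}
indexed by $G_k\times G_k$ and $G_{k-1}\times G_k$. Their entries have mean $0$. By Hoeffding's inequalities, for sampling without replacement and for signs, we can fix first the lists and then the signs so that all entries are $O((k2^{-k})^{1/2})$. The Euclidean operator norms of these matrices are bounded. Interpolating to $\ell_t\to\ell_{t'}$, where $t=\max(p,q')<2$, we find $c>0$ such that they and their transposes have norm at most $C2^{-ck}$ from $\ell_p$ to $\ell_q$.

Put $\alpha=1/p+1/q'<2$. Choose a rational $\rho\in(0,1)$ such that $\gamma=4(\rho/2)^\alpha$ satisfies $2^{-c}<\gamma<1$. Let $\mu$ be the probability on the disjoint union of the $G_k$ which is uniform on $G_k$ with mass $\mu_k=(1-\rho)\rho^k$. For $k\ge1$ and $j\le a_k$ put
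$$f_{k,j}^\pm=\tau_{k,j}\pm\sigma_{k,j},\qquad w_{k,j}^\pm=\frac{\tau_{k,j}}{\mu_{k-1}}\mp\frac{\sigma_{k,j}}{\mu_k}.$$
For either choice of the superscript, the $f^\pm_{k,j}$ are orthogonal in $L_2(\mu)$ to each other and to all the $w_{k,j}^\pm$.

Let $T_0:L_p(\mu)\to L_q(\mu)$ be given on finitely supported functions by
$$T_0x=\sum_{k\ge1}\frac1{a_k}\sum_j\la w_{k,j}^+,x\ra\,w_{k,j}^-.$$
Apart from the entry on $G_0\times G_0$, its kernel consists of the matrices \eqref{E:mat} and their transposes, multiplied by $\mu_k^{-2}$ or $\pm(\mu_{k-1}\mu_k)^{-1}$. As operators from $L_p(\mu)$ to $L_q(\mu)$, these blocks have norm at most
$$C4^{-k}(2^k/\mu_k)^\alpha2^{-ck}\le C(2^c\gamma)^{-k}.$$
These numbers are summable. So $T_0$ is bounded, and if $\pi_n$ denotes restriction to $G_0\cup\dots\cup G_n$, then $\pi_nT_0\to T_0$ and $T_0\pi_n\to T_0$ in norm.

For a bilinear form $\psi$ on the finitely supported functions put
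$$t_k(\psi)=\sum_{\chi\text{ character of }G_k}\psi(\chi,\chi)=2^k\sum_{z\in G_k}\psi(1_{\{z\}},1_{\{z\}}).$$
If $\psi$ is bounded on $L_p(\mu)\times L_{q'}(\mu)$, then $|t_k(\psi)|\le\gamma^k\|\psi\|$. So $\varphi=\sum_kt_k$ is a bounded functional on these forms. For $\psi(x,y)=\la T_0x,y\ra$ we have $t_0(\psi)=1$, and $t_k(\psi)=0$ for $k\ge1$. Thus $\varphi(\psi)=1$ for this form.

{\em Step 2: the operator.} For $n\ge1$ collapse $\bigcup_{k>n}G_k$ to one atom. On the resulting finite probability space apply Proposition \ref{P:tr} twice, with $\vp=1/n$ and the same $N$. The exponents $(p,r,u)$ and the functions $f^+_{k,j}$, $k\le n$, give $J_i:L_p\to X_n$ and $J_i^\#:L_{p'}\to X_n^*$. The exponents $(q',v',s')$ and the functions $f^-_{k,j}$, $k\le n$, give $H_i:L_{q'}\to Y_n^*$ and $H_i^\#:L_q\to Y_n$.

Write $\ell_p=(\oplus_{n,\theta}X_n)_p$ and $\ell_q=(\oplus_{n,\theta}Y_n)_q$, with one summand for each $n$ and each $\theta\in\{\pm1\}^N$. For $R:L_p(\mu)\to L_q(\mu)$ define
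$$\Theta(R)=\bigoplus_{n,\theta}\ \sum_i\theta_iH_i^\#\,\pi_nR\pi_n\,(J_i^\#)^*.$$
Since $u,s'\le2$, property (a) gives $\|\Theta(R)\|\le C\|R\|$.

Let $y$ be finitely supported. For large $n$ the blocks of $\Theta(w_{k,j}^+\otimes y)$ are $\sum_i\theta_iJ_i^\#w_{k,j}^+\otimes H_i^\#y$. By (b) for the $J_i^\#$ and (a) for the $H_i^\#$, they factor uniformly through the formal identities $\ell_r^N\to\ell_s^N$. So $\Theta(w_{k,j}^+\otimes y)\in\JI rs$. In the same way $\Theta(y\otimes w^-_{k,j})\in\JI uv$. Now $\pi_nT_0$ is a finite sum of tensors of the first kind, and $T_0\pi_n$ is a finite sum of tensors of the second kind. Therefore
$$T:=\Theta(T_0)\in\JI rs\cap\JI uv.$$

{\em Step 3: the functional.} For $S\in L(\ell_p,\ell_q)$ and finitely supported $x,y$ put
$$\psi_S(x,y)=\lim_n\E_\theta\Ave\theta_i\la SJ_ix,H_iy\ra.$$
Here $J_ix$ and $H_iy$ are placed in the summand $(n,\theta)$, and the limit is taken along a free ultrafilter. Then $\|\psi_S\|\le\|S\|$, so $\Phi(S)=\varphi(\psi_S)$ defines a bounded functional. Averaging over $\theta$ removes the cross terms and shows that $\psi_T(x,y)=\la T_0x,y\ra$. Thus $\Phi(T)=1$.

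It remains to show that $\Phi(S)=0$ if $S=A\,I(r,v)B$ with $\|A\|,\|B\|\le1$. Define Hilbertian seminorms by
$$|x|_+^2=\lim_n\E_\theta\Ave\|BJ_ix\|_2^2,\qquad|y|_-^2=\lim_n\E_\theta\Ave\|A^*H_iy\|_2^2.$$
Then $|x|_+\le\|x\|_p$, $|y|_-\le\|y\|_{q'}$ and $|\psi_S(x,y)|\le|x|_+|y|_-$. Since $r,v'<2$, property (c) and \eqref{E:flat} give $|f_{k,j}^+|_+=|f_{k,j}^-|_-=0$. Hence
$$\psi_S(\tau_{k,j},\tau_{k,j})=\psi_S(\tau_{k,j},\sigma_{k,j})=-\psi_S(\sigma_{k,j},\sigma_{k,j}),$$
and the series defining $\varphi(\psi_S)$ telescopes. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{align*}
\Big|\sum_{l\le k}t_l(\psi_S)\Big|&=\Big|\sum_j\psi_S(\tau_{k+1,j},\tau_{k+1,j})\Big|\\
&\le2^k\Big(\sum_{z\in G_k}|1_{\{z\}}|_+^2\Big)^{1/2}\Big(\sum_{z\in G_k}|1_{\{z\}}|_-^2\Big)^{1/2}\le\gamma^k.
\end{align*}
So $\Phi$ vanishes on $\JI rv$, and $T\notin\JI rv$.
\end{proof}

\begin{remark}
By Theorem \ref{T:A}, when $r>p$ and $v<q$ the intersection in Theorem \ref{T:B} is not of the form $\JI ab$ for any $a$ and $b$. We have not determined $\JI rs\cap\JI uv$ in general when one of the two intervals does not contain $2$.
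\end{remark}

\end{document}
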